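\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Periodic waves on spheres at the conformal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the wave equation on $S^{d}$, $d\geq 3$, with the conformally invariant power nonlinearity and a smooth periodic potential, we prove the existence of a time periodic solution whenever the potential has the right sign on average along one light ray. No smallness or symmetry is assumed. The solution comes from an extremal problem for the inverse of the wave operator.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq 2$ and give $\mathbb{R}\times S^{d}$ the metric $g=-dt^{2}+g_{S^{d}}$. Its conformal wave operator is
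\begin{equation}
L=\partial _{t}^{2}-\Delta +\nu ^{2},\qquad \nu =\frac{d-1}{2}.
\end{equation}
If $\varphi $ is a diffeomorphism with $\varphi ^{\ast }g=\Omega ^{2}g$, then
\begin{equation}
L\left( \Omega ^{\nu }\,u\circ \varphi \right) =\Omega ^{\nu +2}\left( Lu\right) \circ \varphi .  \label{cov}
\end{equation}
The Lebesgue exponents compatible with this law are
\begin{equation}
q=\frac{2(d+1)}{d-1},\qquad p=\frac{q}{q-1}=\frac{2(d+1)}{d+3}.
\end{equation}
We look for real, time periodic solutions of
\begin{equation}
Lu+Vu=\sigma |u|^{q-2}u,  \label{eq}
\end{equation}
where $\sigma =\pm 1$ and $V=V(t,x)$ is periodic in $t$. For $d=3$ this is the cubic wave equation on the Einstein cylinder.

The variational theory of periodic waves began with Rabinowitz's theorem on the vibrating string \cite{Rb} and its proof by duality in \cite{BCN}. It was carried over to spheres in \cite{BF,CH,Z} (see also \cite{JSZ}), for nonlinearities which grow more slowly than the one in (\ref{eq}). In that range the inverse of $L$ is compact between the relevant Lebesgue spaces. At the exponent $q$ compactness is destroyed by (\ref{cov}), and existence can really fail (Proposition \ref{kw}). Other methods reach this exponent in special situations: solutions of small amplitude are constructed in \cite{BBP,BLS,CS}, and large spherically symmetric solutions for $d=3$, $V=0$ in \cite{FM}. For elliptic equations the corresponding loss of compactness was overcome in \cite{A,BN}. To our knowledge it has remained open whether the wave equation has an existence theory of that kind. We give one here.

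Let $\tau (t,x)=(t+\pi ,-x)$. Fix an integer $N\geq 1$ and $\varepsilon =\pm 1$ such that
\begin{equation}
\kappa :=\varepsilon e^{i\pi \nu N}\neq 1.  \label{nonres}
\end{equation}
We put $T=N\pi $ and $M=(\mathbb{R}\times S^{d})/\langle \tau ^{N}\rangle $, and impose the periodicity condition
\begin{equation}
u\circ \tau ^{N}=\varepsilon u.  \label{per}
\end{equation}
The spaces $L^{r}$, $H^{s}$, $W^{k,r}$ consist of real functions satisfying (\ref{per}). Norms and integrals are taken over $M$ unless another domain is shown. The potential $V$ is a smooth function on $M$. A \emph{light ray} is a curve $\gamma (t)=(t,c(t))$, with $c$ a unit speed geodesic of $S^{d}$. It closes up in $M$, and we write
\begin{equation*}
\int_{\gamma }V=\int_{0}^{T}V(\gamma (t))\,dt.
\end{equation*}

\begin{theorem}
\label{thm1}Assume (\ref{nonres}) and one of the following:
\begin{enumerate}
\item[(a)] $d\geq 3$ and $\sigma \int_{\gamma }V<0$ for some light ray $\gamma $;
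\item[(b)] $d=2$, $\ker (L+V)=0$, and the mean of $\sigma \int_{\gamma }V$ over the light rays through some point is negative.
\end{enumerate}
Then (\ref{eq}), (\ref{per}) has a nonzero solution $u\in W^{1,q}$, whose $L^{q}$ norm is least among all nonzero solutions in $L^{q}$. If $d=2$ or $3$, then $u$ is smooth.
\end{theorem}

\begin{remark}
The choice $N=2$, $\varepsilon =(-1)^{d}$ satisfies (\ref{nonres}) in every dimension and allows any $V$ of period $2\pi $. For example, if $a(t,x)$ is smooth and $2\pi $ periodic, and its mean along one light ray exceeds $1$, then
\begin{equation*}
u_{tt}-\Delta u+a(t,x)u+u^{3}=0\quad \text{on }\mathbb{R}\times S^{3}
\end{equation*}
has a smooth nonzero solution with $u(t+2\pi ,x)=-u(t,x)$. If $V\circ \tau =V$, one can take $N=1$ and obtain solutions of period $2\pi $ in every dimension.
\end{remark}

For $d=3$ we also obtain positive solutions, although the operator has infinitely many negative eigenvalues.

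\begin{theorem}
\label{thm2}Let $a\in C^{\infty }(\mathbb{R}\times S^{3})$ satisfy $a\circ \tau =a$ and $0<a\leq 1$. Then $u_{tt}-\Delta u+au=u^{3}$ has a smooth solution with $u>0$ and $u\circ \tau =u$.
\end{theorem}

Since $L+V$ is strongly indefinite, we work with its inverse. Its kernel has finite dimension. Let $\Pi $ be the orthogonal projection onto the kernel, and let $G_{V}$ be the inverse of $L+V$ on the orthogonal complement, extended by zero on the kernel. In terms of $f=|u|^{q-2}u$, equation (\ref{eq}) is, up to scaling, the Euler--Lagrange equation of
\begin{equation}
\Theta (V)=\sup \left\{ \sigma \int f\,G_{V}f:\ \Vert f\Vert _{p}=1,\ \Pi f=0\right\} .  \label{theta}
\end{equation}
Theorem \ref{thm1} will be deduced from the following statement.

\begin{theorem}
\label{thm3}Assume $d\geq 2$ and (\ref{nonres}). Then
\begin{enumerate}
\item $\Theta (0)$ is achieved.
\item $\Theta (V)\geq \Theta (0)$ for every $V$. Under (a) or (b) the inequality is strict.
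\item If $\Theta (V)>\Theta (0)$, every maximizing sequence for $\Theta (V)$ is precompact in $L^{p}$. In particular $\Theta (V)$ is achieved.
\end{enumerate}
\end{theorem}

The passage to the inverse operator is the dual method of \cite{BCN}, and the use of a strict inequality to recover compactness goes back to \cite{A,BN}. Hang and Yang \cite{HY} maximize a quotient of the form (\ref{theta}) for the Paneitz operator, and obtain the sign of the maximizer from the Green's function without knowing that the operator is positive. We use that argument for Theorem \ref{thm2}. Part (1) of Theorem \ref{thm3} relies on Ramos's profile decomposition for free waves \cite{R} and on the argument of Christ and Kiselev \cite{CK}.

Part (2) differs from its elliptic counterparts in two ways. We do not know the maximizers for $\Theta (0)$, so we average the test function over the isometry group, which makes the leading term explicit. Moreover, when the test function concentrates at a point in $L^{q}$, its $L^{2}$ mass spreads along the light cone of that point. This is why the condition on $V$ is not pointwise.

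Section \ref{sec2} contains the estimates for $G_{V}$, the compactness results, and the asymptotics of a family of conformal factors. In Section \ref{sec3} we prove the strict inequality and regularity, and with them Theorems \ref{thm1} and \ref{thm3}. In Section \ref{sec4} we prove Theorem \ref{thm2} and discuss the limits of these results.

\section{Some preparations\label{sec2}}

\subsection{The operators $G$ and $G_{V}$}

Let $A=(-\Delta +\nu ^{2})^{1/2}$. On a spherical harmonic $Y$ of degree $\ell $ it acts by $k=\ell +\nu $. The function $e^{imt}Y$ satisfies (\ref{per}) exactly when $e^{iT(k-m)}=\kappa $, and then $e^{iT(k+m)}=\kappa $ as well. By (\ref{nonres}), $|k\pm m|\geq c>0$. Hence the eigenvalues of $L$ satisfy
\begin{equation*}
|k^{2}-m^{2}|\geq c\,(k+|m|).
\end{equation*}
Thus $L$ is invertible on distributions satisfying (\ref{per}), and $G=L^{-1}$ is bounded as a map
\begin{equation}
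G:H^{s}\rightarrow H^{s+1},\qquad s\in \mathbb{R}.  \label{smooth}
\end{equation}

By a \emph{free wave} we mean a complex solution of $Lv=0$ on $\mathbb{R}\times S^{d}$, with no periodicity imposed, for which the norm $(\Vert A^{1/2}v(0)\Vert _{2}^{2}+\Vert A^{-1/2}v_{t}(0)\Vert _{2}^{2})^{1/2}$ is finite. Write $x=(\cos \alpha ,\theta \sin \alpha )$ with $0\leq \alpha \leq \pi $ and $\theta \in S^{d-1}$. The Penrose map identifies Minkowski space $\mathbb{R}^{1+d}$ conformally with
\begin{equation*}
D=\{|t|+\alpha <\pi \}.
\end{equation*}
It identifies free waves isometrically with the solutions of the flat wave equation having data in $\dot{H}^{1/2}\times \dot{H}^{-1/2}$, and it takes the norm of $L^{q}(D)$ to that of $L^{q}(\mathbb{R}^{1+d})$ (see \cite{GN,Ne}). The sets $\tau ^{i}D$, $0\leq i\leq N$, are disjoint and cover $[0,T]\times S^{d}$ up to a null set.

For an interval $I\subset [0,T]$ put
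\begin{equation*}
S_{I}f=\int_{I}A^{-1/2}e^{-isA}f(s)\,ds,\qquad \delta (f)=\sup_{I}\Vert S_{I}f\Vert _{L^{2}(S^{d})}.
\end{equation*}
Strichartz's inequality \cite{S}, applied on each $\tau ^{i}D$, gives by duality
\begin{equation}
\Vert S_{I}f\Vert _{L^{2}(S^{d})}\leq C\Vert f\Vert _{L^{p}(I\times S^{d})}.  \label{str}
\end{equation}

\begin{lemma}
\label{green}For $f\in L^{p}$,
\begin{equation}
\Vert Gf\Vert _{H^{1/2}}\leq C\Vert f\Vert _{p},\qquad \Vert Gf\Vert _{q}\leq C\,\delta (f)^{2-p}\Vert f\Vert _{p}^{p-1}\leq C\Vert f\Vert _{p}.  \label{gest}
\end{equation}
In particular $G:L^{p}\rightarrow L^{2}$ and $G:L^{2}\rightarrow L^{q}$ are compact.
\end{lemma}

\begin{proof}
We may assume that $f$ is smooth and $\Vert f\Vert _{p}=1$. For $0\leq t\leq T$ let
\begin{equation*}
\Phi (t)=S_{[0,t]}f+\frac{\kappa }{1-\kappa }S_{[0,T]}f,\qquad u(t)=\operatorname{Im}\left( A^{-1/2}e^{itA}\Phi (t)\right) .
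\end{equation*}
Then $u_{t}=\operatorname{Re}(A^{1/2}e^{itA}\Phi )$ and $Lu=f$. We have $\Phi (0)=\kappa \Phi (T)$ and $(e^{iTA}\phi )(x)=\varepsilon \kappa \,\phi ((-1)^{N}x)$. So the Cauchy data of $u$ at times $0$ and $T$ match as (\ref{per}) requires, and $u=Gf$. By (\ref{str}), $\Vert A^{1/2}u(t)\Vert _{2}+\Vert A^{-1/2}u_{t}(t)\Vert _{2}\leq C$. Since $k+|m|\leq 2(k+m^{2}/k)$, the first estimate follows.

Let $h$ be smooth with $\Vert h\Vert _{p}=1$. The function
\begin{equation*}
F(t)=\frac{1}{3}\left( \frac{t}{T}+\int_{[0,t]\times S^{d}}\left( |f|^{p}+|h|^{p}\right) \right)
\end{equation*}
is a homeomorphism from $[0,T]$ to $[0,1]$. Let $I_{j,l}=F^{-1}([l2^{-j},(l+1)2^{-j}))$. Up to a null set, $\{0<s<t<T\}$ is the disjoint union of the rectangles $I_{j,l}\times I_{j,l+1}$ with $j\geq 1$ and $l$ even, $0\leq l<2^{j}$. By (\ref{str}),
\begin{align*}
\left| \int h\,Gf\right| &\leq C\delta (f)+\sum_{j\geq 1}\sum_{l\text{ even}}\Vert S_{I_{j,l}}f\Vert _{2}\Vert S_{I_{j,l+1}}h\Vert _{2} \\
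&\leq C\sum_{j\geq 0}2^{j}\,2^{-j/p}\min \left\{ \delta (f),2^{-j/p}\right\} \leq C\delta (f)^{2-p},
\end{align*}
where we used $1<p<2$. This is the second estimate. Compactness follows from the first estimate, Rellich's theorem and duality.
\end{proof}

By (\ref{smooth}), $L+V$ is self-adjoint on $L^{2}$ with compact resolvent and smooth eigenfunctions. Its spectrum is unbounded in both directions, so $\Theta (V)>0$. Writing $L=(L+V)-V$, we find
\begin{equation*}
LG_{V}L=L-V+B,\qquad B=\Pi V+V\Pi +VG_{V}V.
\end{equation*}
The operator $B$ is compact on $L^{2}$, and
\begin{equation}
G_{V}=G-GVG+GBG.  \label{res}
\end{equation}
By Lemma \ref{green}, $G_{V}$ extends to a bounded symmetric operator $L^{p}\rightarrow L^{q}$, so $\Theta (V)<\infty $. Moreover $G_{V}:L^{p}\rightarrow L^{2}$ and $G_{V}-G:L^{p}\rightarrow L^{q}$ are compact.

\subsection{The conformal group}

Give $\mathbb{R}^{d+3}$ the quadratic form $-X_{1}^{2}-X_{2}^{2}+X_{3}^{2}+|X^{\prime }|^{2}$, where $X^{\prime }\in \mathbb{R}^{d}$. The map
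\begin{equation*}
X(t,x)=(\cos t,\sin t,\cos \alpha ,\theta \sin \alpha )
\end{equation*}
makes $\mathbb{R}\times S^{d}$ the universal cover of the space of null half-lines. Let $\Gamma $ be the group of diffeomorphisms $\varphi $ of $\mathbb{R}\times S^{d}$ which cover the action of some $\Lambda \in SO_{0}(2,d+1)$. Then $\varphi ^{\ast }g=\Omega _{\varphi }^{2}g$, where
\begin{equation}
X\circ \varphi =\Omega _{\varphi }\Lambda X,\qquad \Omega _{\varphi }^{-2}=\tfrac{1}{2}|\Lambda X|^{2},  \label{omega}
\end{equation}
and $|\cdot |$ is the Euclidean norm.

The deck transformations are time translations, so $\Gamma $ is connected. Hence its elements preserve the time orientation. They also commute with $\tau $, because $X\circ \tau =-X$ shows that the commutator is a deck transformation, and it depends continuously on $\varphi $. Define
\begin{equation*}
u_{\varphi }=\Omega _{\varphi }^{\nu }\,u\circ \varphi ,\qquad f^{\varphi }=\Omega _{\varphi }^{\nu +2}\,f\circ \varphi .
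\end{equation*}
These maps preserve (\ref{per}). By a change of variables and (\ref{cov}),
\begin{equation}
\Vert u_{\varphi }\Vert _{q}=\Vert u\Vert _{q},\quad \Vert f^{\varphi }\Vert _{p}=\Vert f\Vert _{p},\quad \int f^{\varphi }u_{\varphi }=\int fu,\quad G(f^{\varphi })=(Gf)_{\varphi }.  \label{inv}
\end{equation}

Under the Penrose map, the translations, dilations and Lorentz boosts of $\mathbb{R}^{1+d}$ become elements of $\Gamma $ which preserve $D$. The part of Ramos's profile decomposition that we need can therefore be stated as follows.

\begin{lemma}[\cite{R}]
\label{ramos}Let $d\geq 2$ and let $v_{j}$ be a bounded sequence of free waves. After passing to a subsequence, there are free waves $w^{l}$, $l\geq 1$, and maps $\psi _{j}^{l}\in \Gamma $ preserving $D$, such that
\begin{equation*}
\lim_{J\rightarrow \infty }\limsup_{j\rightarrow \infty }\Big\Vert v_{j}-\sum_{l=1}^{J}(w^{l})_{\psi _{j}^{l}}\Big\Vert _{L^{q}(D)}=0.
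\end{equation*}
\end{lemma}

\subsection{Compactness of maximizing sequences}

We first show that $\Gamma $ accounts for all the noncompactness of $G$.

\begin{lemma}
\label{cocomp}Let $f_{j}$ be bounded in $L^{p}$. If $f_{j}^{\varphi _{j}}\rightharpoonup 0$ for every sequence $\varphi _{j}\in \Gamma $, then $\Vert Gf_{j}\Vert _{q}\rightarrow 0$.
\end{lemma}

\begin{proof}
By (\ref{gest}) it is enough to prove $\delta (f_{j})\rightarrow 0$. By duality this amounts to $\int_{I_{j}\times S^{d}}f_{j}v_{j}\rightarrow 0$ for all intervals $I_{j}\subset [0,T]$ and all bounded sequences of free waves $v_{j}$. Split this integral among the sets $\tau ^{i}D$. Since $\tau $ commutes with $\Gamma $, the sequence $f_{j}\circ \tau ^{i}$ also satisfies the hypothesis, and $v_{j}\circ \tau ^{i}$ is a bounded sequence of free waves. So it suffices to prove
\begin{equation*}
\int_{D\cap \{t<t_{j}\}}f_{j}v_{j}\rightarrow 0
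\end{equation*}
for arbitrary $t_{j}\in \mathbb{R}$, and we may pass to subsequences in doing so. By Lemma \ref{ramos} and H\"{o}lder's inequality we may assume $v_{j}=w_{\psi _{j}}$, where $w$ is a fixed free wave and $\psi _{j}$ preserves $D$. With $\varphi _{j}=\psi _{j}^{-1}$, the integral becomes
\begin{equation}
\int_{D}f_{j}^{\varphi _{j}}\,1_{E_{j}}w,\qquad E_{j}=\varphi _{j}^{-1}\{t<t_{j}\}.  \label{past}
\end{equation}

The map $\varphi _{j}$ takes future directed timelike curves to curves of the same kind. Hence $(t,x)\in E_{j}$ and $t^{\prime }<t-\operatorname{dist}(x,x^{\prime })$ imply $(t^{\prime },x^{\prime })\in E_{j}$. It follows that $E_{j}\cap D=\{t<h_{j}(x)\}\cap D$ for a $1$-Lipschitz function $h_{j}:S^{d}\rightarrow [-\pi ,\pi ]$. Along a subsequence $h_{j}$ converges uniformly, so $1_{E_{j}}w$ converges strongly in $L^{q}(D)$. Since $f_{j}^{\varphi _{j}}\rightharpoonup 0$, (\ref{past}) tends to zero.
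\end{proof}

\begin{proposition}
\label{comp}Let $f_{j}$ be a maximizing sequence for $\Theta =\Theta (V)$ with $f_{j}\rightharpoonup f\neq 0$. Then $f_{j}\rightarrow f$ in $L^{p}$, $f$ is a maximizer, and
\begin{equation}
\Theta |f|^{p-2}f=\sigma G_{V}f+e\quad \text{for some }e\in \ker (L+V).  \label{el}
\end{equation}
\end{proposition}

\begin{proof}
On $\{h\in L^{p}:\Pi h=0\}$ the functional $\Psi (h)=\Theta \Vert h\Vert _{p}^{2}-\sigma \int h\,G_{V}h$ is nonnegative, and $\Psi (f_{j})\rightarrow 0$. Its derivative is uniformly continuous near the unit sphere. Hence
\begin{equation*}
0\leq \Psi (f_{j}+sh)\leq \Psi (f_{j})+s\Psi ^{\prime }(f_{j})h+o(|s|),
\end{equation*}
uniformly in $j$ and in unit vectors $h$, and therefore $\Psi ^{\prime }(f_{j})\rightarrow 0$. This means that
\begin{equation*}
\Theta |f_{j}|^{p-2}f_{j}-\sigma G_{V}f_{j}-e_{j}\rightarrow 0\quad \text{in }L^{q},
\end{equation*}
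where $e_{j}=\Theta \,\Pi (|f_{j}|^{p-2}f_{j})$ is bounded in $\ker (L+V)$. Along a subsequence $e_{j}\rightarrow e$, while $G_{V}f_{j}\rightarrow G_{V}f$ in $L^{2}$. Along a further subsequence $f_{j}$ then converges almost everywhere, necessarily to $f$. This gives (\ref{el}).

Multiplying (\ref{el}) by $f$ and using $\Pi f=0$, we get
\begin{equation*}
\Theta \Vert f\Vert _{p}^{p}=\sigma \int f\,G_{V}f\leq \Theta \Vert f\Vert _{p}^{2}.
\end{equation*}
As $p<2$ and $0<\Vert f\Vert _{p}\leq 1$, it follows that $\Vert f\Vert _{p}=1$. Uniform convexity of $L^{p}$ gives strong convergence of the whole sequence.
\end{proof}

\begin{proposition}
\label{free}$\Theta (0)$ is achieved.
\end{proposition}

\begin{proof}
A maximizing sequence $f_{j}$ satisfies $\liminf \Vert Gf_{j}\Vert _{q}\geq \Theta (0)>0$. By Lemma \ref{cocomp} there are $\varphi _{j}\in \Gamma $ such that a subsequence of $f_{j}^{\varphi _{j}}$ has a nonzero weak limit. By (\ref{inv}) this is again a maximizing sequence, and Proposition \ref{comp} applies.
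\end{proof}

\subsection{Asymptotics of the conformal factor}

The light rays through the point $t=\alpha =0$ are
\begin{equation*}
\gamma _{\theta }(t)=(t,\cos t,\theta \sin t),\qquad \theta \in S^{d-1}.
\end{equation*}
Fix $\theta _{0}\in S^{d-1}$ and $b\geq 0$. Let $H$ be the Lorentz boost of the variables $(X_{2},X^{\prime })$ whose first component is $X_{2}\cosh b-\theta _{0}\cdot X^{\prime }\sinh b$. Since $(1,\theta )$ is a null vector,
\begin{equation*}
\tfrac{1}{2}|H(1,\theta )|^{2}=\beta (\theta )^{2},\qquad \beta (\theta )=\cosh b-\theta _{0}\cdot \theta \sinh b.
\end{equation*}
Let $\Lambda _{\lambda }$ multiply $X_{1}-X_{3}$ by $\lambda ^{-1}$, multiply $X_{1}+X_{3}$ by $\lambda $, and act by $H$ on $(X_{2},X^{\prime })$. Let $\varphi _{\lambda }\in \Gamma $ cover $\Lambda _{\lambda }$. By (\ref{omega}) its conformal factor is given by
\begin{equation}
\Omega _{\lambda }^{-2}=\frac{(\cos t-\cos \alpha )^{2}}{4\lambda ^{2}}+\frac{\lambda ^{2}(\cos t+\cos \alpha )^{2}}{4}+\frac{|H(\sin t,\theta \sin \alpha )|^{2}}{2}.  \label{oml}
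\end{equation}
Put $\mu _{\lambda }=\lambda $ if $d\geq 3$, and $\mu _{\lambda }=\lambda \log (1/\lambda )$ if $d=2$.

\begin{lemma}
\label{asym}There is $c_{d}>0$ such that, for every $W\in C(M)$,
\begin{equation}
\lim_{\lambda \rightarrow 0}\frac{1}{\mu _{\lambda }}\int W\,\Omega _{\lambda }^{d-1}=c_{d}\int_{S^{d-1}}\Big( \int_{\gamma _{\theta }}W\Big) \beta (\theta )^{2-d}\,d\theta .  \label{lim}
\end{equation}
Moreover
\begin{equation}
\int \Omega _{\lambda }^{\nu }=
\begin{cases}
O(\lambda \log (1/\lambda )), & d\geq 3, \\
O(\lambda ^{1/2}), & d=2.
\end{cases}
\label{lone}
\end{equation}
\end{lemma}

\begin{proof}
We have $\Omega _{\lambda }\circ \tau =\Omega _{\lambda }$ and $\tau \gamma _{\theta }(t)=\gamma _{\theta }(t+\pi )$. After replacing $W$ by $\sum_{i=0}^{N-1}W\circ \tau ^{i}$, we may therefore integrate over $0<t<\pi $ on both sides. The volume element is $\sin ^{d-1}\alpha \,d\alpha \,d\theta \,dt$. For $\lambda \leq 1$, with constants depending on $b$, (\ref{oml}) gives
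\begin{align*}
\Omega _{\lambda }^{-2} &\geq c\left( \lambda ^{-2}(\cos t-\cos \alpha )^{2}+(\sin t+\sin \alpha )^{2}\right) \\
&=4c\sin ^{2}\frac{\alpha +t}{2}\left( \lambda ^{-2}\sin ^{2}\frac{\alpha -t}{2}+\cos ^{2}\frac{\alpha -t}{2}\right) .
\end{align*}
Since $\sin \alpha \leq \sin \alpha +\sin t\leq 2\sin \frac{\alpha +t}{2}$, we obtain
\begin{equation}
\Omega _{\lambda }\sin \alpha \leq C\left( 1+\frac{|\alpha -t|}{\lambda }\right) ^{-1}.  \label{dom}
\end{equation}
As $\Omega _{\lambda }^{\nu }\sin ^{d-1}\alpha \leq (\Omega _{\lambda }\sin \alpha )^{\nu }$, this proves (\ref{lone}).

Fix $t\in (0,\pi )$ and $\theta $. By (\ref{oml}), as $\lambda \rightarrow 0$ and $\alpha \rightarrow t$,
\begin{equation*}
\Omega _{\lambda }\sin \alpha =(1+o(1))\left( \beta (\theta )^{2}+\frac{(\alpha -t)^{2}}{4\lambda ^{2}}\right) ^{-1/2}.
\end{equation*}
For fixed $\eta >0$, (\ref{dom}) shows that the integral of $(\Omega _{\lambda }\sin \alpha )^{d-1}$ over $|\alpha -t|>\eta $ is $O(\lambda ^{d-1})=o(\mu _{\lambda })$. Substituting $\alpha =t+\lambda y$ in the remaining part, we get
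\begin{equation*}
\frac{1}{\mu _{\lambda }}\int_{0}^{\pi }W\,(\Omega _{\lambda }\sin \alpha )^{d-1}\,d\alpha \rightarrow c_{d}\,W(\gamma _{\theta }(t))\,\beta (\theta )^{2-d},
\end{equation*}
where $c_{2}=4$ and $c_{d}=\int_{\mathbb{R}}(1+y^{2}/4)^{-\nu }dy$ for $d\geq 3$. By (\ref{dom}) the left side is bounded uniformly in $t$ and $\theta $. Dominated convergence gives (\ref{lim}).
\end{proof}

\section{Existence and regularity of maximizers\label{sec3}}

We now compare $\Theta (V)$ with $\Theta (0)$, using conformal images of the maximizer from Proposition \ref{free} as test functions.

\begin{proposition}
\label{strict}$\Theta (V)\geq \Theta (0)$. If (a) or (b) of Theorem \ref{thm1} holds, then $\Theta (V)>\Theta (0)$.
\end{proposition}

\begin{proof}
Let $f_{0}$ be a maximizer for $\Theta (0)$ and $u_{0}=Gf_{0}$. Functions satisfying (\ref{per}) have period $2T$, so the compact group $\mathcal{K}=(\mathbb{R}/2T\mathbb{Z})\times SO(d+1)$ of time translations and rotations acts on them. For $\rho \in \mathcal{K}$ put
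\begin{equation*}
f=(f_{0}\circ \rho )^{\varphi _{\lambda }},\qquad u=Gf=\Omega _{\lambda }^{\nu }\,u_{0}\circ \rho \circ \varphi _{\lambda }.
\end{equation*}
Each $f$ is a maximizer for $\Theta (0)$. By (\ref{el}), $\sigma u=\Theta (0)|f|^{p-2}f$, and in particular $\Vert u\Vert _{1}\leq C$.

Let $\mathbb{E}$ denote the mean over $\rho \in \mathcal{K}$. Since $\mathcal{K}$ is transitive on $M$, we have the pointwise identity
\begin{equation}
\mathbb{E}\,u^{2}=c_{0}\,\Omega _{\lambda }^{d-1},  \label{avg}
\end{equation}
where $c_{0}>0$ is the mean of $u_{0}^{2}$ over $M$. Minkowski's inequality then gives
\begin{equation}
\left( \mathbb{E}\Vert u\Vert _{1}^{p}\right) ^{1/p}\leq \left( \mathbb{E}\Vert u\Vert _{1}^{2}\right) ^{1/2}\leq c_{0}^{1/2}\int \Omega _{\lambda }^{\nu }.  \label{mink}
\end{equation}
By Lemma \ref{asym}, $\mathbb{E}\Vert u\Vert _{2}^{2}=O(\mu _{\lambda })$ and $\mathbb{E}\Vert u\Vert _{1}^{2}=o(\mu _{\lambda })$ for all $d\geq 2$.

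Our test function is $h=f-\Pi f$. By (\ref{res}),
\begin{equation}
\sigma \int h\,G_{V}h=\sigma \int f\,G_{V}f=\Theta (0)-\sigma \int Vu^{2}+\sigma \int u\,Bu.  \label{num}
\end{equation}
The compact operator $B$ is a norm limit of finite rank operators with smooth kernels. So for every $\eta >0$,
\begin{equation*}
\left| \int u\,Bu\right| \leq \eta \Vert u\Vert _{2}^{2}+C_{\eta }\Vert u\Vert _{1}^{2}.
\end{equation*}
Hence the last term of (\ref{num}) has mean $o(\mu _{\lambda })$. From (\ref{avg}) and (\ref{lim}) we obtain
\begin{equation}
\mathbb{E}\,\sigma \int h\,G_{V}h=\Theta (0)-c_{0}c_{d}\,\mathcal{J}\mu _{\lambda }+o(\mu _{\lambda }),  \label{num2}
\end{equation}
where
\begin{equation*}
\mathcal{J}=\int_{S^{d-1}}\Big( \sigma \int_{\gamma _{\theta }}V\Big) \beta (\theta )^{2-d}\,d\theta .
\end{equation*}

Next we estimate the norm of $h$. Since $f=Lu$, we have $\Pi f=-\Pi (Vu)$, and so $\Vert \Pi f\Vert _{\infty }\leq C\Vert u\Vert _{1}$. For $1<p<2$ and real $y,z$ one has $|y+z|^{p}\leq |y|^{p}+p|y|^{p-2}yz+C|z|^{p}$. Recalling that $|f|^{p-1}=|u|/\Theta (0)$, we get
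\begin{equation*}
\Vert h\Vert _{p}^{p}\leq 1+C\Vert u\Vert _{1}^{2}+C\Vert u\Vert _{1}^{p},
\end{equation*}
and hence $\Vert h\Vert _{p}^{2}\leq 1+C\Vert u\Vert _{1}^{p}$. By (\ref{mink}) and (\ref{lone}), $\mathbb{E}\Vert h\Vert _{p}^{2}\leq 1+o(1)$. Taking the mean of the inequality
\begin{equation*}
\sigma \int h\,G_{V}h\leq \Theta (V)\Vert h\Vert _{p}^{2}
\end{equation*}
and letting $\lambda \rightarrow 0$, we find $\Theta (V)\geq \Theta (0)$. In view of (\ref{num2}), the strict inequality follows once we have
\begin{equation}
\mathbb{E}\Vert h\Vert _{p}^{2}\leq 1+o(\mu _{\lambda })\qquad \text{and}\qquad \mathcal{J}<0.  \label{need}
\end{equation}

\smallskip
\noindent\textbf{Case (a).} The first condition in (\ref{need}) holds because $(\lambda \log (1/\lambda ))^{p}=o(\lambda )$. After a rotation, the given light ray is $\gamma _{\theta _{0}}$ for some $\theta _{0}$. The weight $\beta ^{2-d}$ is a constant multiple of $(1-\theta _{0}\cdot \theta \tanh b)^{2-d}$. As $b\rightarrow \infty $, the latter function stays bounded outside any neighborhood of $\theta _{0}$. Its integral tends to infinity by Fatou's lemma, since $2(d-2)\geq d-1$ implies
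\begin{equation*}
\int_{S^{d-1}}(1-\theta _{0}\cdot \theta )^{2-d}\,d\theta =\infty .
\end{equation*}
Thus $\beta ^{2-d}d\theta $, normalized to have mass one, converges to the Dirac mass at $\theta _{0}$. We fix $b$ so large that $\mathcal{J}<0$, and then let $\lambda \rightarrow 0$.

\smallskip
\noindent\textbf{Case (b).} Here $\Pi =0$, so $\Vert h\Vert _{p}=1$. After a time translation and a rotation, the given point is $t=\alpha =0$. Since $\beta ^{2-d}=1$, the hypothesis says that $\mathcal{J}<0$.
\end{proof}

We turn to regularity. For later use we allow a coefficient in front of the nonlinearity.

\begin{lemma}
\label{reg}Let $V,K\in C^{\infty }(M)$ and let $u\in L^{q}$ solve $Lu+Vu=K|u|^{q-2}u$ in the sense of distributions. Then $u\in W^{1,q}$. If $d=2$ or $3$, then $u$ is smooth.
\end{lemma}

\begin{proof}
Let $\rho _{s}$ be a one parameter group of time translations or rotations, and let $v_{s}=(u\circ \rho _{s}-u)/s$ for $0<s<1$. Then $\Vert v_{s}\Vert _{H^{-1}}\leq C$ and $Lv_{s}=W_{s}v_{s}+h_{s}$, where
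\begin{equation*}
|W_{s}|\leq C\left( 1+|u|^{q-2}+|u\circ \rho _{s}|^{q-2}\right) ,\qquad \Vert h_{s}\Vert _{p}\leq C.
\end{equation*}
The functions $|W_{s}|^{q/(q-2)}$ are uniformly integrable. Given $\eta >0$, we can therefore write $W_{s}$ as the sum of a function of norm at most $\eta $ in $L^{q/(q-2)}$ and a function bounded by a constant $C_{\eta }$ independent of $s$. By (\ref{gest}) and H\"{o}lder's inequality,
\begin{equation*}
\Vert v_{s}\Vert _{q}+\Vert v_{s}\Vert _{H^{1/2}}\leq C\eta \Vert v_{s}\Vert _{q}+CC_{\eta }\Vert v_{s}\Vert _{2}+C.
\end{equation*}
Choose $\eta $ with $C\eta \leq 1/2$ and use $\Vert v_{s}\Vert _{2}\leq \Vert v_{s}\Vert _{H^{1/2}}^{2/3}\Vert v_{s}\Vert _{H^{-1}}^{1/3}$. It follows that $v_{s}$ is bounded in $L^{q}$. The generators of the groups $\rho _{s}$ span every tangent space, so $u\in W^{1,q}$.

If $d=2$, then $\dim M=3$ and $u\in W^{1,6}\subset L^{\infty }$. So $u^{5}\in H^{1}$, and $u\in H^{2}$ by (\ref{smooth}).

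If $d=3$, then $\dim M=4$ and $u\in W^{1,4}\subset L^{r}$ for all $r<\infty $. So $u^{3}\in H^{1}$ and $u\in H^{2}$. This in turn gives $u^{3}\in W^{2,8/5}\subset H^{3/2}$, and hence $u\in H^{5/2}$.

In both cases $u\in H^{s}$ with $2s>\dim M$. Such spaces are closed under the products in question, and repeated use of (\ref{smooth}) shows that $u$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Parts (1) and (2) are Propositions \ref{free} and \ref{strict}. Suppose $\Theta (V)>\Theta (0)$, and let $f$ be the weak limit of a subsequence of a maximizing sequence $f_{j}$. If $f=0$, the compactness of $G_{V}-G:L^{p}\rightarrow L^{q}$ gives, along this subsequence,
\begin{equation*}
\Theta (V)=\lim \sigma \int f_{j}\,Gf_{j}\leq \Theta (0),
\end{equation*}
a contradiction. So $f\neq 0$, and (3) follows from Proposition \ref{comp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
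Let $f$ be a maximizer for $\Theta =\Theta (V)$, and put
\begin{equation}
u=\Theta ^{-1/(q-2)}|f|^{p-2}f.  \label{sol}
\end{equation}
Applying $L+V$ to (\ref{el}) shows that $u$ solves (\ref{eq}), and $\Vert u\Vert _{q}^{q-2}=1/\Theta $. Its regularity is given by Lemma \ref{reg}.

Let $v\in L^{q}$ be any nonzero solution and $h=|v|^{q-2}v$. Then $\Pi h=0$ and $v-\sigma G_{V}h\in \ker (L+V)$. Hence
\begin{equation*}
\Vert v\Vert _{q}^{q}=\sigma \int h\,G_{V}h\leq \Theta \Vert v\Vert _{q}^{2q-2},
\end{equation*}
that is, $\Vert v\Vert _{q}^{q-2}\geq 1/\Theta $.
\end{proof}

\section{Some discussions\label{sec4}}

We begin with positive solutions.

\begin{proof}[Proof of Theorem \ref{thm2}]
If $a\equiv 1$, take $u=1$. Otherwise let $d=3$, $N=\varepsilon =\sigma =1$ and $V=a-1$. Then $\kappa =-1$, and (a) holds for any light ray through a point where $V<0$.

In this case $k\pm m$ are odd integers. Hence $\Vert G\Vert _{L^{2}\rightarrow L^{2}}\leq 1$ and
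\begin{equation*}
\frac{1}{k^{2}-m^{2}}=\frac{1}{2}\int_{0}^{\pi }\frac{\sin ks}{k}\,e^{-ims}\,ds.
\end{equation*}
Let $\mathcal{M}_{s}$ be the operator of averaging over geodesic spheres of radius $s$ in $S^{3}$. It acts on spherical harmonics of degree $k-1$ by $\sin ks/(k\sin s)$. Therefore
\begin{equation}
Gf(t)=\frac{1}{2}\int_{0}^{\pi }\sin s\ \mathcal{M}_{s}f(t-s)\,ds,  \label{kirch}
\end{equation}
and $G$ preserves nonnegative functions. Since $-1<V\leq 0$ on the compact manifold $M$, the operator $L+V$ is invertible, and $G_{V}=\sum_{j\geq 0}(-GV)^{j}G$ preserves nonnegative functions too. As in \cite{HY}, it follows that $|f|$ is a maximizer for $\Theta (V)$ whenever $f$ is. So (\ref{sol}) gives a nonzero smooth solution $u\geq 0$.

We have $u=G(u^{3}-Vu)\geq G(u^{3})$. If $u(t,x)=0$, then (\ref{kirch}) shows that $u(t-s,y)=0$ whenever $\operatorname{dist}(x,y)=s$. Repeating this along broken geodesics, we see that $u(t^{\prime },\cdot )=0$ for all $t^{\prime }\leq t-\pi $. By periodicity $u\equiv 0$, a contradiction. Hence $u>0$.
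\end{proof}

The extremal problem (\ref{theta}) is not always solvable, so some condition on $V$ is needed for it. Let $\lambda _{\ast }$ be the smallest absolute value of an eigenvalue of $L$.

\begin{proposition}
\label{noatt}If $0<\sigma V<\lambda _{\ast }/2$ on $M$, then $\Theta (V)=\Theta (0)$ and $\Theta (V)$ is not achieved.
\end{proposition}

\begin{proof}
Here $\Pi =0$ and $\Vert G_{V}\Vert _{L^{2}\rightarrow L^{2}}\leq 2/\lambda _{\ast }$. Let $\Vert f\Vert _{p}=1$ and $u=Gf$. By (\ref{res}),
\begin{equation*}
\sigma \int f\,G_{V}f\leq \Theta (0)-\int |V|u^{2}+\frac{2}{\lambda _{\ast }}\int V^{2}u^{2}<\Theta (0).
\end{equation*}
Since $\Theta (V)\geq \Theta (0)$, both claims follow.
\end{proof}

For $2<r<q$, Lemma \ref{green} and interpolation show that $G:L^{r^{\prime }}\rightarrow L^{r}$ is compact. Direct maximization then gives a nonzero solution of $Lu=\sigma K|u|^{r-2}u$ for every positive $K\in C(M)$. At $r=q$ this is false, because of an identity of Kazdan--Warner type \cite{KW}.

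\begin{proposition}
\label{kw}Let $K=2+\cos t\cos \alpha $. The only solution $u\in L^{q}$ of $Lu=\sigma K|u|^{q-2}u$ is $u=0$.
\end{proposition}

\begin{proof}
Let $\psi _{s}\in \Gamma $ be the one parameter group covering $\Lambda _{\lambda }$ with $b=0$ and $\lambda =e^{-s}$, and let $Z$ be its generator. Put $u_{s}=u_{\psi _{s}}$. By Lemma \ref{reg}, $s\mapsto u_{s}$ is differentiable in $L^{q}$; call its derivative at zero $\dot{u}$. By (\ref{inv}) and the symmetry of $G$,
\begin{equation*}
\int (u_{s}-u)\,L(u_{s}+u)=0.
\end{equation*}
As $Lu_{s}=(Lu)^{\psi _{s}}\rightarrow Lu$ in $L^{p}$, we get $\int \dot{u}\,Lu=0$. The equation now gives
\begin{equation*}
0=\frac{d}{ds}\Big|_{s=0}\int K|u_{s}|^{q}=\frac{d}{ds}\Big|_{s=0}\int (K\circ \psi _{-s})|u|^{q}=-\int (ZK)|u|^{q}.
\end{equation*}
From (\ref{omega}), $ZX_{1}=-X_{3}+X_{1}^{2}X_{3}$ and $ZX_{3}=-X_{1}+X_{1}X_{3}^{2}$. Since $K=2+X_{1}X_{3}$,
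\begin{equation*}
ZK=-\sin ^{2}t\cos ^{2}\alpha -\cos ^{2}t\sin ^{2}\alpha .
\end{equation*}
This is negative almost everywhere, so $u=0$.
\end{proof}

Three questions are left open. Proposition \ref{noatt} rules out maximizers but not other critical points, and we do not know whether (\ref{eq}), (\ref{per}) has a nonzero solution for every $V$. The resonant case $\kappa =1$, in which $\ker L$ has infinite dimension, is not covered. Finally, we have not computed $\Theta (0)$. In the setting of Theorem \ref{thm2} it is natural to ask whether its maximizers are the conformal images of the constants.

\begin{thebibliography}{BCN}

\bibitem[A]{A} T. Aubin. \'{E}quations diff\'{e}rentielles non lin\'{e}aires et probl\`{e}me de Yamabe concernant la courbure scalaire. \textit{J. Math. Pures Appl.} \textbf{55} (1976), 269--296.

\bibitem[BF]{BF} V. Benci and D. Fortunato. The dual method in critical point theory. Multiplicity results for indefinite functionals. \textit{Ann. Mat. Pura Appl.} \textbf{132} (1982), 215--242.

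\bibitem[BBP]{BBP} M. Berti, P. Bolle and M. Procesi. An abstract Nash--Moser theorem with parameters and applications to PDEs. \textit{Ann. Inst. H. Poincar\'{e} Anal. Non Lin\'{e}aire} \textbf{27} (2010), 377--399.

\bibitem[BLS]{BLS} M. Berti, B. Langella and D. Silimbani. Time periodic solutions of completely resonant Klein--Gordon equations on $\mathbb{S}^{3}$. arXiv:2308.05678.

\bibitem[BCN]{BCN} H. Brezis, J.-M. Coron and L. Nirenberg. Free vibrations for a nonlinear wave equation and a theorem of P. Rabinowitz. \textit{Comm. Pure Appl. Math.} \textbf{33} (1980), 667--684.

\bibitem[BN]{BN} H. Brezis and L. Nirenberg. Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents. \textit{Comm. Pure Appl. Math.} \textbf{36} (1983), 437--477.

\bibitem[CH]{CH} K.-C. Chang and C.-W. Hong. Periodic solutions for the semilinear spherical wave equation. \textit{Acta Math. Sinica (N.S.)} \textbf{1} (1985), 87--96.

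\bibitem[CS]{CS} A. Chatzikaleas and J. Smulevici. Non-linear periodic waves on the Einstein cylinder. arXiv:2201.05447.

\bibitem[CK]{CK} M. Christ and A. Kiselev. Maximal functions associated to filtrations. \textit{J. Funct. Anal.} \textbf{179} (2001), 409--425.

\bibitem[FM]{FM} F. Ficek and M. Maliborski. New time-periodic solutions to the cubic conformal wave equation on $\mathbb{S}^{3}$: I Spherical symmetry. arXiv:2610.32600.

\bibitem[GN]{GN} F. Gon\c{c}alves and G. Negro. Local maximizers of adjoint Fourier restriction estimates for the cone, paraboloid and sphere. arXiv:2003.11955.

\bibitem[HY]{HY} F. B. Hang and P. C. Yang. $Q$ curvature on a class of manifolds with dimension at least $5$. \textit{Comm. Pure Appl. Math.} \textbf{69} (2016), 1452--1491.

\bibitem[JSZ]{JSZ} D. Jerison, C. D. Sogge and Z. Zhou. Sobolev estimates for the wave operator on compact manifolds. \textit{Comm. Partial Differential Equations} \textbf{17} (1992), 1867--1887.

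\bibitem[KW]{KW} J. L. Kazdan and F. W. Warner. Scalar curvature and conformal deformation of Riemannian structure. \textit{J. Differential Geom.} \textbf{10} (1975), 113--134.

\bibitem[Ne]{Ne} G. Negro. A sharpened Strichartz inequality for the wave equation. arXiv:1802.04114.

\bibitem[Rb]{Rb} P. H. Rabinowitz. Free vibrations for a semilinear wave equation. \textit{Comm. Pure Appl. Math.} \textbf{31} (1978), 31--68.

\bibitem[R]{R} J. Ramos. A refinement of the Strichartz inequality for the wave equation with applications. \textit{Adv. Math.} \textbf{230} (2012), 649--698.

\bibitem[S]{S} R. S. Strichartz. Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations. \textit{Duke Math. J.} \textbf{44} (1977), 705--714.

\bibitem[Z]{Z} Z. Zhou. The existence of periodic solutions of nonlinear wave equations on $S^{n}$. \textit{Comm. Partial Differential Equations} \textbf{12} (1987), 829--882.

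\end{thebibliography}

\end{document}
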